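# Painlevé property of Kersten–Krasil'shchik coupled KdV-mKdV equations: pole collisions and rational solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every local holomorphic solution of a coupled KdV-mKdV system is expressed through two tau functions entire in $x$. All its poles are classified, including those invisible to the Painlevé test. They are labelled by two integers $|d|\le l$, and each has a universal collision profile. All rational solutions vanishing at infinity are found.

Kersten and Krasil'shchik [1] found a recursion operator for the system

$$
\begin{aligned}
u_t&=-u_{xxx}+6uu_x-3ww_{xxx}-3w_xw_{xx}+3u_xw^2+6uww_x,\\
w_t&=-w_{xxx}+3w^2w_x+3uw_x+3u_xw,
\end{aligned}\tag{1}
$$

the bosonic limit of the $N=2$, $a=1$ supersymmetric KdV equation. Karasu, Sakovich and Yurduşen [2] gave it a $3\times3$ Lax pair and showed that it passes the Painlevé test. They found a generic branch $u\sim\phi^{-2}$, $w\sim\pm i\phi^{-1}$ and three non-generic ones, which they interpreted, following [3], as collisions of generic poles. Bilinear forms, solitons, quasi-periodic waves and Darboux transformations have been obtained since [4–6].

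The test treats formal series along a smooth non-characteristic curve. It does not show that actual solutions have only poles, and it says nothing about points where polar curves meet or become characteristic. For the KdV equation these questions are settled. Local holomorphic solutions have tau functions entire in $x$ [7, 8], poles collide in triangular numbers, and the rational solutions are known [9–11].

Here we settle them for (1). Every solution holomorphic in a bidisc has the form

$$
u=-(\ln fg)_{xx},\qquad w=i\,\big(\ln (f/g)\big)_x,\tag{2}
$$

with $f,g$ entire in $x$ (Theorem 1). Our main result (Theorem 3) is that, at any instant and near any point $x_0$,

$$
u=\frac{l(l+1)-d^2}{(x-x_0)^2}+O(1),\qquad w=\frac{i\,d}{x-x_0}+O(1),\qquad l,d\in\mathbb Z,\quad |d|\le l.\tag{3}
$$

Every pair $(l,d)$ occurs, and it determines the leading-order motion of the colliding poles. The branches of [2] account only for $(1,0)$, $(1,\pm1)$ and $(2,\pm2)$. We also find all decaying rational solutions (Theorem 2) and prove the collision interpretation proposed in [2] (Theorem 4).

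The first step reduces (1) to a matrix mKdV equation. Meromorphic continuation for equations of that kind is due to Domrin [7] and Shumkin [12]. We use their idea of Gevrey bounds on formal scattering data, but give a complete proof. To our knowledge, the global representation (2) and Theorems 2–4 are new.

*Meromorphic Continuation*: With $w=iv$, the system becomes

$$
u_t=(-u_{xx}+3u^2+3vv_{xx}-3uv^2)_x,\qquad v_t=(-v_{xx}-v^3+3uv)_x.\tag{4}
$$

It is invariant under $v\to-v$. A holomorphic solution is determined by its values at one instant, because (4) gives all its $t$-derivatives.

Let $(u,v)$ be holomorphic in $\Delta\times\Omega$, where $\Delta$ and $\Omega$ are discs centred at $0$, possibly of infinite radius. Define a nonvanishing $\psi$ by $\psi_x=v\psi$, $\psi_t=(-v_{xx}-v^3+3uv)\psi$, and put $z=u+v_x$. Then (4) takes the form

$$
\psi_t=-\psi_{xxx}+3z\psi_x,\qquad z_t=\Big(-z_{xx}+3z^2+3\,\frac{z_x\psi_x-z\psi_{xx}}{\psi}\Big)_x.\tag{5}
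$$

Introduce $J=\mathrm{diag}(1,-1,-1)$ and

$$
q=(\psi,\ \psi^{-1}),\qquad r=\frac12\begin{pmatrix}(u+v_x)\psi^{-1}\\(u-v_x)\psi\end{pmatrix},\qquad V=\begin{pmatrix}0&q\\r&0\end{pmatrix}.\tag{6}
$$

We have $qr=u$ and $q_xr=vv_x$. Hence (5) and its image under $v\to-v$ give

$$
q_t=-q_{xxx}+3(qr)q_x+3(q_xr)q,\qquad r_t=-r_{xxx}+3r_x(qr)+3r(qr_x),
$$

that is, $V_t=-V_{xxx}+3V^2V_x+3V_xV^2$. This is the compatibility condition of

$$
\begin{gathered}
\Psi_x=(kJ+V)\Psi,\qquad \Psi_t=T\Psi,\\
T=-4k^3J-4k^2V+2kJ(V^2-V_x)-V_{xx}+2V^3+[V_x,V].
\end{gathered}\tag{7}
$$

The first equation is gauge equivalent to the spectral problem of [2]. Indeed, for $k=3\lambda$ that problem is solved by the column with entries $e^{\lambda x}\big(\Psi_{1,x},\ \Psi_1,\ w\Psi_1-i\psi\Psi_2+i\psi^{-1}\Psi_3\big)$.

Write $X^{\pm}=\frac12(X\pm JXJ)$ for the block diagonal and off-diagonal parts of a matrix. The equation

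$$
M_x=2kJM+V-MVM\tag{8}
$$

has a unique off-diagonal formal solution $M=\sum_{n\ge1}M_nk^{-n}$. The coefficient $M_n$ equals $-(J/2)^n\partial_x^{n-1}V$ plus a polynomial in lower derivatives of $V$. Therefore $M|_{x=0}$ determines the Taylor series of $V$ in $x$.

The substitution $\Psi=(I+M)\Phi$ replaces $kJ+V$ by the block diagonal matrix $A=kJ+VM$. We shall use the following observation on formal Laurent series $\eta$ in $k^{-1}$:

$(*)$ If $\eta_x=[A,\eta]$ or $\eta_x=A\eta-k\eta J$, then $\eta^-=0$. If $\eta_x=A\eta+k\eta J$, then $\eta^+=0$.

Each of these equations holds for $\eta^+$ and $\eta^-$ separately. The leading coefficient of a nonzero solution commutes with $J$ in the first two cases and anticommutes with $J$ in the third, which proves $(*)$.

The same substitution replaces $T$ by $B=(I+M)^{-1}\big(T(I+M)-M_t\big)$. Compatibility gives $B^-_x=[A,B^-]$, so $B^-=0$. It follows that $B=T^++T^-M$ and

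$$
8k^3JM=-M_t+T^-+[T^++4k^3J,\,M]-MT^-M.\tag{9}
$$

Here $T^-$ has degree 2 in $k$, and $T^++4k^3J$ has degree 1.

Let the disc $|t|\le R+\delta$ lie in $\Omega$. Fix $N$, and for $1\le n\le N$ put

$$
c_n=N^{-n/3}\max\{\|M_n(0,t)\|:\ |t|\le R+\delta(1-n/N)\}.
$$

Take the coefficient of $k^{-n}$ in (9) and estimate $M_{n,t}$ by Cauchy's inequality, which costs a factor $N/(3\delta)$. For $n+3\le N$ we get

$$
c_{n+3}\le C\Big(c_n+c_{n+1}+\sum_{n\le a+b\le n+2}c_ac_b\Big),\qquad c_1,c_2,c_3\le C,
$$

with $C$ independent of $N$. So the $c_n$ are majorized by the Taylor coefficients of the holomorphic germ $\beta(s)$ defined by $\beta=C(s+s^2+s^3)(1+\beta+\beta^2)$, $\beta(0)=0$. Taking $n=N$ gives $\|M_N(0,t)\|\le C_1^NN^{N/3}$ for $|t|\le R$. Consequently

$$
F(s)=\sum_{n\ge1}J^nM_n(0,t)\,\frac{s^{n-1}}{(n-1)!}\tag{10}
$$

is holomorphic for $(s,t)\in\mathbb C\times\Omega$.

Next, consider the equation of Gelfand–Levitan–Marchenko type

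$$
K(x,y)+F(x+y)+\int_{-y}^{x}K(x,s)F(s+y)\,ds=0,\tag{11}
$$

and put $\tilde V=2K(x,x)^-$. After rescaling $y$ and $s$ by $x$, this is a Fredholm equation on $[-1,1]$. Its kernel is bounded, depends holomorphically on $(x,t)\in\mathbb C\times\Omega$, and vanishes at $x=0$. Fredholm's series show that $\tilde V$ is meromorphic in $\mathbb C\times\Omega$. It remains to prove that $\tilde V=V$ near the origin.

For small $x,y,t$, equation (11) has a unique holomorphic solution by contraction. Differentiating it in $x$, and in $y$ with an integration by parts, we obtain

$$
\begin{aligned}
&K_x+F'(x+y)+K(x,x)F(x+y)+\textstyle\int_{-y}^xK_x(x,s)F(s+y)\,ds=0,\\
&K_y+F'(x+y)+K(x,x)F(x+y)-\textstyle\int_{-y}^xK_s(x,s)F(s+y)\,ds=0.
\end{aligned}
$$

Conjugate the second line by $J$ and add it to the first. Since $JFJ=-F$, the result is (11) for $K_x+JK_yJ$, with free term $\tilde VF(x+y)$. By uniqueness, and by (11) at $y=-x$,

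$$
K_x+JK_yJ=\tilde VK,\qquad K(x,-x)^+=0.\tag{12}
$$

Define the formal series

$$
G=I+\sum_{n\ge0}(-1)^n(\partial_y^nK)(x,x)\,(kJ)^{-n-1},\qquad H=\sum_{n\ge0}(-1)^n(\partial_y^nK)(x,-x)\,(kJ)^{-n-1}.
$$

The relations (12) and the $y$-derivatives of the first of them give, term by term,

$$
G_x=(kJ+\tilde V)G-kGJ,\qquad H_x=(kJ+\tilde V)H+kHJ.
$$

Let $\tilde M$ solve (8) for $\tilde V$. Applying $(*)$ to $(I+\tilde M)^{-1}G$ and $(I+\tilde M)^{-1}H$ gives $G^-=\tilde MG^+$ and $H^+=\tilde MH^-$. At $x=0$ we have $G=I+H$, and therefore $(I-\tilde M)G=I$ there.

On the other hand, the $n$-th $y$-derivative of (11) at $x=y=0$ is

$$
K_n+F_n+\sum_{a+b=n-1}(-1)^aK_aF_b=0,\qquad K_a=\partial_y^aK(0,0),\quad F_b=J^{b+1}M_{b+1}(0,t).
$$

Multiplied on the right by $(-1)^nJ^{n+1}$, this is the coefficient of $k^{-n-1}$ in the identity $G(I-M)=I$. Thus $\tilde M=M$ at $x=0$, and $\tilde V=V$. We conclude that $\psi$, $u=qr$ and $v=\psi_x/\psi$ extend meromorphically to $\mathbb C\times\Omega$.

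*Tau Functions*: The polar set of $(u,v)$ misses $\Delta\times\Omega$, so it contains no line $t=\mathrm{const}$. Near a general point of any irreducible component, it is therefore given by $\phi=x-\gamma(t)=0$. There $v=\psi_x/\psi$ has at most a simple pole. If $u$ had a pole of order $p>2$, the term $(3u^2)_x$ in (4), of order $2p+1$, could not be balanced. So

$$
u=s\phi^{-2}+c\phi^{-1}+\dots,\qquad v=d\phi^{-1}+e+\dots
$$

Since $u_t=O(\phi^{-3})$ and $v_t=O(\phi^{-2})$, the two leading coefficients of each bracket in (4) vanish:

$$
\begin{aligned}
&(s-2)(s-d^2)=0,&& c(6s-2-3d^2)+6de(1-s)=0,\\
&d(3s-2-d^2)=0,&& e(s-d^2)+cd=0.
\end{aligned}\tag{13}
$$

The left column gives $(s,d)=(0,0),\ (1,\pm1),\ (2,\pm2),\ (2,0)$. In each case the right column gives $c=0$. On a polar curve, the numbers $m=(s+d)/2$ and $n=(s-d)/2$ are thus

$$
(m,n)=(1,0),\ (0,1),\ (2,0),\ (0,2),\ (1,1).\tag{14}
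$$

The first two cases form the generic branch of [2].

The second Cousin problem is solvable in $\mathbb C\times\Omega$. Hence there are holomorphic $f,g$ that vanish to orders $m,n$ on each polar curve and nowhere else. Because $c=0$, the functions $u+(\ln fg)_{xx}$ and $v-(\ln (f/g))_x$ have no polar curves, and so are holomorphic. We remove them by multiplying $f,g$ by exponentials of suitable $x$-primitives. Then $\psi g/f$ is a nonvanishing function of $t$, which we absorb in $f$.

Call $(f,g)$ a *τ-pair* if both functions are holomorphic in $\mathbb C\times\Omega$, neither vanishes identically at any instant, and $\psi=f/g$, $z=-2(\ln g)_{xx}$ satisfy (5). We have proved the following.

**Theorem 1.** *Every solution of (1) holomorphic in $\Delta\times\Omega$ extends meromorphically to $\mathbb C\times\Omega$, where it is given by (2) with a τ-pair $(f,g)$.*

The computation (13) applies to any τ-pair, so the multiplicities along its zero curves always belong to the list (14). One may interchange $f$ and $g$, multiply them by nonzero constants, or multiply both by $e^{\beta x}$, and the result is again a τ-pair.

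*Bäcklund Transformation*: Let $(f,g)$ be a τ-pair with $z\not\equiv0$. Then $z$ does not vanish identically at any instant, since otherwise all its $t$-derivatives would vanish there by (5). The equations

$$
\rho_x=z\psi^{-2},\qquad \rho_t=\big(-z_{xx}+vz_x-(v_x+v^2)z+3z^2\big)\psi^{-2}\tag{15}
$$

are compatible, because by (5) both cross derivatives equal

$$
\big(-z_{xxx}+3vz_{xx}+(6z-3v^2)z_x+(2v^3-v_{xx}-6vz)z\big)\psi^{-2}.
$$

This is a form of the nonlocal conservation laws of [1].

For $\tilde\psi=\rho\psi$, equations (15) say exactly that $\psi\tilde\psi_x-\psi_x\tilde\psi=z$ and that $\tilde\psi$ solves the first equation (5). The Wronskian relation implies

$$
\frac{z_x\psi_x-z\psi_{xx}}{\psi}=\psi_x\tilde\psi_{xx}-\psi_{xx}\tilde\psi_x=\frac{z_x\tilde\psi_x-z\tilde\psi_{xx}}{\tilde\psi}.
$$

Hence $(\tilde\psi,z)$ solves both equations (5).

The key point is that $h=\rho f$ has neither poles nor logarithms. Given $t_1\in\Omega$, choose a small bidisc $\Delta'\times\Omega'$, with $t_1\in\Omega'$, on which $f$, $g$ and some solution $\rho$ of (15) have no zeros. Theorem 1 gives a τ-pair $(\tilde f,\tilde g)$ on $\mathbb C\times\Omega'$ with $\tilde f/\tilde g=\tilde\psi$ and $(\ln\tilde g)_{xx}=(\ln g)_{xx}$. Thus $g/\tilde g=e^{\alpha(t)+\beta(t)x}$, and $h=\tilde fg/\tilde g$ is holomorphic in $\mathbb C\times\Omega'$. Two such functions $h$ differ by a constant multiple of $f$. Since $\Omega$ is simply connected, $h$ continues to $\mathbb C\times\Omega$.

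We conclude that there is a holomorphic $h$, unique up to adding a multiple of $f$, such that $h/f$ solves (15). It satisfies

$$
fh_x-f_xh=g^2z=2(g_x^2-gg_{xx}),\tag{16}
$$

and *every nonzero linear combination of $f$ and $h$ forms a τ-pair with $g$*. Relation (16) itself is known as the bilinear Toda lattice of BKP type [13], and the system for $\psi,\tilde\psi$ is a constrained BKP flow [14]. What we need is that it acts on all τ-pairs without creating singularities.

*Rational Solutions*: Put

$$
m(l,d)=\tfrac12(l+d)(l-d+1).\tag{17}
$$

Then $m(l,-d)=m(l,d+1)$ and $m(l,d-1)+m(l,d+1)=2m(l,d)-1$.

Suppose that at some instant $f$ and $g$ are monic polynomials in $x$, of degrees $m$ and $n\ge1$. Then $h/f$ is meromorphic and has a rational derivative, so $h$ is a polynomial. The right side of (16) is $2nx^{2n-2}+\dots$. After a multiple of $f$ is subtracted to make $\deg h\ne m$, we therefore have

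$$
\deg h=2n-1-m,\tag{18}
$$

and the leading coefficient of $h$ is $2n/(\deg h-m)$.

Now let $p(x)$ be a monic polynomial of degree $l$, and set

$$
f_{l+1}=1,\qquad f_l=\exp(-t\partial_x^3)\,p.
$$

Then $(f_l,f_{l+1})$ is a τ-pair with $z=0$. Suppose that $1\le d\le l$ and that $(f_d,f_{d+1})$ is a τ-pair of polynomials in $x,t$, monic in $x$ of degrees $m(l,d)$ and $m(l,d+1)$. Apply the transformation to $(f_{d+1},f_d)$. By (18), at every instant $h$ is a polynomial of degree $m(l,d-1)>m(l,d+1)$, with a constant leading coefficient.

For all but finitely many $x$, the function $h/f_{d+1}$ is meromorphic in $t$ and has a rational $t$-derivative by (15). So $h$ is polynomial in $t$ for these $x$, and by interpolation it is a polynomial in $x,t$. Let $f_{d-1}$ be its monic multiple. It is defined up to adding a constant multiple of $f_{d+1}$.

For $0\le d\le l$, let $\mathcal R_{l,d}$ be the set of solutions (2) given by the pairs $(f_d,f_{d+1})$. Its parameters are the $l$ coefficients of $p$ and $l-d$ integration constants. For $d>0$, define $\mathcal R_{l,-d}$ by changing the sign of $w$. For example, $\mathcal R_{2,0}$ consists of the $x$-translates of the solutions with

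$$
f=x^3+3bx+12t+c+e(x^2+b),\qquad g=x^3-3bx+12t+c.
$$

To prove completeness, let $u,w$ be rational at $t=t_0$ and vanish at infinity. At that instant $f,g$ have finitely many zeros. Let $f^0,g^0$ be the monic polynomials with the same zeros. The functions $(\ln (f/f^0))_{xx}$ and $(\ln (g/g^0))_{xx}$ are entire and vanish at infinity, so they are zero. Since $w\to0$, the ratios $f/f^0$ and $g/g^0$ are constant multiples of the same $e^{\beta x}$. We may thus assume that $(f,g)=(f^0,g^0)$ at $t_0$. By symmetry, assume that the degrees satisfy $m\ge n$, and put $d=m-n$.

We show by induction on $m+n$ that $(f^0,g^0)=(f_d,f_{d+1})|_{t=t_0}$ for exactly one choice of $l$, $p$ and the constants. If $n=0$, then $l=d=m$, and $f^0$ determines $p$.

If $n>0$, use (18) to choose a combination $\hat h$ of $f$ and $h$ that is monic of degree $2n-1-m<n$ at $t_0$. Its value there is the only monic polynomial of degree less than $m$ whose Wronskian with $f^0$ is proportional to $(g^0_x)^2-g^0g^0_{xx}$. The τ-pair $(g,\hat h)$ has smaller total degree, and its degrees differ by $d+1$. By induction it equals $(f_{d+1},f_{d+2})$ at $t_0$.

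Now $f^0$ and $f_d|_{t=t_0}$ are both monic of degree $m$. Their Wronskians with $f_{d+2}$ are proportional, hence equal. So they differ by a multiple of $f_{d+2}$, which fixes the last constant. Uniqueness for the Cauchy problem then gives the following result.

**Theorem 2.** *Let a local holomorphic solution of (1) be, at one instant, rational in $x$ and vanishing at infinity. Then it belongs to exactly one family $\mathcal R_{l,d}$, $|d|\le l$. In particular, it is rational in $x$ and $t$. The construction above parametrizes $\mathcal R_{l,d}$ bijectively by $\mathbb C^{2l-|d|}$.*

Take $p=x^l$. The monomials $x^{m(l,d)}$ satisfy (16) up to constant factors, so the constants can be chosen to give $f_d(x,0)=x^{m(l,d)}$. Denote these polynomials by $P_{l,d}$, and put $P_{l,-d}=P_{l,d+1}$. This is consistent at $d=0$, where $w\equiv0$ by uniqueness. The pair $(P_{l,d},P_{l,-d})$ has the Cauchy data

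$$
u=\frac{l(l+1)-d^2}{x^2},\qquad w=\frac{i\,d}{x}.\tag{19}
$$

These data are scale invariant. By uniqueness, $P_{l,d}$ is homogeneous of weight $m(l,d)$, where $x$ has weight 1 and $t$ has weight 3. The first examples are

$$
\begin{gathered}
P_{1,1}=x,\qquad P_{2,2}=x^2,\qquad P_{2,1}=x^3+12t,\\
P_{3,3}=x^3-6t,\qquad P_{3,2}=x^5+30x^2t,\qquad P_{3,1}=x^6+60x^3t-720t^2.
\end{gathered}
$$

There is also a closed form, which the proofs below do not use. Let $Q_\mu$ be the Schur $Q$-functions, specialized by $\sum_jQ_jk^j=e^{kx-k^3t}$. In Hirota's notation they obey the standard BKP identities [15, 16]

$$
(D_t+D_x^3)\,Q_{\mu,a}\cdot Q_\mu=0,\qquad D_x\,Q_{\mu,a,b}\cdot Q_\mu=D_x\,Q_{\mu,a}\cdot Q_{\mu,b}.
$$

For $\mu=(l,\dots,d+1)$, $a=d$, $b=d-1$ one has $\partial_xQ_{\mu,a}=Q_{\mu,b}$. The identities then become the first equation (5) and, up to a factor, (16). By induction and homogeneity, $P_{l,d}$ is the monic multiple of $Q_{(l,l-1,\dots,d)}$ for $0\le d\le l$.

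*Singularity Analysis*: Let $(f,g)$ be any τ-pair and $(x_0,t_0)$ any point of $\mathbb C\times\Omega$. The polar set may be singular or characteristic at this point. Let $m,n$ be the orders of $f(\cdot,t_0)$ and $g(\cdot,t_0)$ at $x_0$. We claim that

$$
(m-n)^2+m+n=l(l+1)\tag{20}
$$

for an integer $l\ge0$.

We use induction on $m+n$, assuming $m\ge n$ by symmetry. If $n=0$, take $l=m$. If $n>0$, the right side of (16) has order exactly $2n-2$. Subtract a multiple of $f$ from $h$ so that the order $m'$ of $h$ differs from $m$. The left side of (16) then has order $m+m'-1$, and so

$$
m'=2n-1-m<m.
$$

The τ-pair $(h,g)$ has smaller total order, while $(m'-n)^2+m'+n=(m-n)^2+m+n$. This proves (20).

Put $d=m-n$. Since $m+n\ge|d|$, equation (20) gives $|d|\le l$, $m=m(l,d)$ and $n=m(l,-d)$. Substitution in (2) gives (3). By (19), every pair $(l,d)$ occurs.

Next, we find the behaviour at nearby times. Move $(x_0,t_0)$ to the origin and expand in powers of $t$, with coefficients meromorphic in $x$. Give $u,v,\partial_x$ the weights $2,1,1$. By (4), the coefficient of $t^j$ in $u-v_x=-2(\ln f)_{xx}$ is a differential polynomial of weight $3j+2$ in the Cauchy data. By (3), its pole has order at most $3j+2$, and the coefficient of $x^{-3j-2}$ depends only on $(l,d)$.

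Hence, for $j\ge1$, the coefficient of $t^j$ in $\ln\big(f/f(x,0)\big)$ has a pole of order at most $3j$, and its $x^{-3j}$ term depends only on $(l,d)$. Exponentiation shows that the same holds for $f/f(x,0)$. Since $P_{l,d}$ is one such $f$, the part of lowest weight in the Taylor series of $f$ is a multiple of $P_{l,d}$. The same argument applies to $g$. Applying Hurwitz's theorem to $\varepsilon^{-m}f(\varepsilon x,\varepsilon^3)$ and $\varepsilon^{-n}g(\varepsilon x,\varepsilon^3)$, we arrive at the classification.

**Theorem 3.** *At every point $(x_0,t_0)\in\mathbb C\times\Omega$, a solution from Theorem 1 has the form (3), and all integer pairs $|d|\le l$ occur. Near this point,*

$$
f=c_1P_{l,d}(x-x_0,t-t_0)+\dots,\qquad g=c_2P_{l,-d}(x-x_0,t-t_0)+\dots,
$$

*where $c_1c_2\ne0$ and the dots denote terms of higher weight. Counted with multiplicity, exactly $m(l,d)$ zeros of $f$ and $m(l,-d)$ zeros of $g$ collide there. They move as*

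$$
x=x_0+(\xi+o(1))\,(t-t_0)^{1/3},
$$

*where $\xi$ runs over the roots of $P_{l,d}(\xi,1)$ and $P_{l,-d}(\xi,1)$, respectively.*

*Splitting of Non-generic Poles*: The non-generic curves in (14) are *common* curves $(1,1)$, *double* curves of $f$ $(2,0)$, and double curves of $g$ $(0,2)$. Call a double curve of $f$ *exceptional* if $(\ln g)_{xx}$ vanishes on it to order at least 2, and similarly with $f,g$ interchanged. Put $h=0$ if $z\equiv0$. We show that, for all but countably many $\varepsilon$, the τ-pair $(f+\varepsilon h,\,g)$ has three properties:

(a) it has no common curves;

(b) no double curve of $g$ is exceptional for it;

(c) every double curve of $f+\varepsilon h$ is an exceptional double curve of $f$ for the pair $(f,g)$.

If $z\equiv0$, then $g$ has no zeros and all three are immediate. Let $z\not\equiv0$. A nonzero holomorphic function has at most countably many zero curves, so it suffices to exclude finitely many $\varepsilon$ for each zero curve of $g$ and of $g^2z$.

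At a general point of a simple zero curve of $g$, the right side of (16) is nonzero. So $f+\varepsilon h$ vanishes there for at most one $\varepsilon$. This gives (a).

At a general point of a double curve of $g$ we have $f\ne0$, and (16) gives $\rho_x=\rho_{xx}=0$, $\rho_{xxx}\ne0$ for $\rho=h/f$. At this point

$$
\big(\ln(f+\varepsilon h)\big)_{xxx}=(\ln f)_{xxx}+\frac{\varepsilon\rho_{xxx}}{1+\varepsilon\rho},
$$

which is finite and nonzero for all but at most two $\varepsilon$. This gives (b).

If $f+\varepsilon h$ vanishes doubly on a curve $\Gamma$, then $g\not\equiv0$ on $\Gamma$ by (14), and $g^2z=0$ on $\Gamma$ by (16). If this happens on the same $\Gamma$ for two values of $\varepsilon$, then $f$ and $h$ both vanish doubly on it. By (16), $z$ then vanishes on $\Gamma$ to order at least 3. This gives (c).

Now deform $g$, then $f$, then $g$ again. After the first step, no double curve of $f$ is exceptional. After the second, $f$ has no double curves and no double curve of $g$ is exceptional. After the third, there are no double or common curves at all. Each step can be made arbitrarily small on a given compact set, which proves the following.

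**Theorem 4.** *Every τ-pair is a locally uniform limit in $\mathbb C\times\Omega$ of τ-pairs whose polar curves all belong to the generic branch. In particular, a non-generic polar curve is a limit of two generic ones, whose residues of $w$ are equal for a double curve and opposite for a common curve.*

For $w=0$ only $d=0$ occurs, and Theorem 3 reduces to the triangular numbers of the KdV equation. The same value $d=0$ is forced at real singular points of real solutions, since the residue of $w$ must then be real. The simplest singularity outside both the KdV case and the linear case $g=1$, and absent from the branches of [2], is $u\sim5/x^2$, $w\sim i/x$. It is produced by $f=x^3+12t$, $g=x^2$. Finally, the disc $\Omega$ cannot be enlarged in general: for τ-pairs with $g=1$ the system reduces to $f_t+f_{xxx}=0$, and $w(0,t)$ can be any function holomorphic in $\Omega$.
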